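\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title[Torsion and semicoverings in 3-space]{The torsion detected by semicoverings in 3-space is icosahedral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Semicoverings can detect loops which no covering detects, even for Peano continua in $\mathbb{R}^3$. We show that a finite subgroup of the fundamental group of an arbitrary subset $X$ of $\mathbb{R}^3$, or of any homology 3-sphere, acts on every semicovering of $X$ through a subgroup of the binary icosahedral group. Torsion of order prime to 30 lies in every open subgroup of $\pi_1(X)$. If $\pi_1(X)$ has a core-free open subgroup, then it is either torsion-free or contains the binary icosahedral group. For homology spheres, this is sharp.
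\end{abstract}

\maketitle

\section{Introduction}

A subgroup of $\pi_1(X,x)$ is called {\em open} if the loops representing its elements form an open set in the compact-open topology. For connected and locally path-connected $X$, Brazas \cite{Brazas} showed that open subgroups classify {\em semicoverings}, that is, local homeomorphisms along which paths and homotopies lift uniquely and continuously. Classical coverings account for those open subgroups whose normal core is open \cite{Torabi}. Fischer and Zastrow \cite{FZ} showed how far apart the two notions can be: the fundamental group of the Hawaiian Earring has a {\em core-free} open subgroup, one whose core is trivial.

The coverings of a Peano continuum detect precisely those loops which survive in the first \v{C}ech homotopy group \cite{BF}. In subsets of the plane, all essential loops do so \cite{FZsurf}. Much less is understood one dimension higher, where it is a long-standing question whether the fundamental group of a subset of $\mathbb{R}^3$ can have torsion. Papakyriakopoulos \cite{Papa} proved that this does not happen for open subsets. Hence, torsion dies in the \v{C}ech group and acts trivially on all coverings of a Peano continuum in $\mathbb{R}^3$. We know of no published restriction on finite subgroups beyond what can be drawn from coverings in this way. The argument does not carry over to semicoverings, which need not extend over any neighborhood of the space.

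In this article, we show that the torsion which semicoverings can detect is confined to a single finite group, the binary icosahedral group $I^\ast\cong SL_2(\mathbb{F}_5)$ of order~120. Precisely, let $X$ be a Peano continuum in an integral homology 3-sphere, and let $G$ be the quotient of $\pi_1(X,x)$ by the intersection of its open subgroups. Then {\em the image in $G$ of any finite subgroup of $\pi_1(X,x)$ is either trivial or contained in a copy of $I^\ast$} (Theorem~\ref{main}). The consequences for arbitrary subsets, without any compactness or local hypothesis, are given in Corollaries~\ref{arbitrary} and \ref{corefree}. The Poincar\'e sphere shows that $I^\ast$ cannot be removed from these statements. We do not settle the torsion question in $\mathbb{R}^3$ itself: we do not know whether the icosahedral case occurs there, and we say nothing about torsion which lies in all open subgroups.

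Our obstruction is the linking form, whose use in embedding problems goes back to Hantzsche \cite{Hantzsche}. We combine it with a version of the classical transfer and with the structure of finite subgroups of 3-manifold groups \cite{Epstein}. Much as in the Hilbert--Smith problem, the main difficulty is a possible $p$-adic group. We exclude it by means of the constraint which governs the construction in \cite{FZ}: an infinite concatenation of shrinking loops cannot lift to a path that escapes to infinity.

The last section describes a Peano continuum in $\mathbb{R}^3$ which has no nontrivial covering, but does have a connected semicovering with infinitely many sheets. Thus, our results cannot be reached by climbing a tower of coverings.

\section{The 3-manifolds $\widehat{Y}_V$}\label{manifolds}

Until further notice, $M$ is an oriented integral homology 3-sphere and $X\subseteq M$ is a Peano continuum. Let $G$ be as in the introduction, with the Hausdorff group topology generated by the images of the open subgroups. The letters $V$ and $W$ always denote open subgroups of $G$.

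Let $q_V:Y_V\rightarrow X$ be the semicovering belonging to $V$, constructed from classes of paths as in \cite[\S5]{FZ}. It is Hausdorff and locally compact. It is also second countable, because separability of the loop space makes the index of $V$ countable. The same construction, applied to the intersection of all open subgroups, gives a set $E$ with a free left $G$-action and a map $q:E\rightarrow X$ whose fibers are the orbits. We have $Y_V=V\backslash E$ and write $e_V$ and $C_V$ for the images of $e\in E$ and $C\subseteq E$. We give $E$ the coarsest topology making all maps $E\rightarrow Y_V$ continuous. Then $E$ is Hausdorff, and paths and homotopies lift to $E$.

Every $g\in G$ induces a homeomorphism $Y_V\rightarrow Y_{gVg^{-1}}$ over $X$. The action on $E$ is continuous, because $(ge)_V$ depends only on $Vg$ and depends continuously on $e$. The map $(e,ge)\mapsto g$ is also continuous, because $Y_V\times_XY_V$ has open diagonal. Hence, for compact $C,C'\subseteq E$, the set
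\[G(C,C')=\{g\in G\mid gC\cap C'\neq\emptyset\}\]
is compact. Note that $(gC)_V$ meets $C'_V$ if and only if $g\in V\cdot G(C,C')$.

If $W$ is normal and of finite index in $V$, then $Y_W\rightarrow Y_V$ is a regular covering with group $V/W$. All connected finite regular coverings of $Y_V$ arise in this way, since they are semicoverings of $X$.

Here is the plan. We thicken $Y_V$ to a 3-manifold which is immersed in $M$. Torsion then produces a spherical connected summand of this manifold. That alone is no contradiction, as punctured spherical manifolds do immerse in $\mathbb{R}^3$. However, the linking form of the summand is nondegenerate, while that of $M$ vanishes. So, further lifts of the same loop have to enter the summand. We use these lifts to enlarge the finite group, until its abelianization disappears. The enlarged group is at first only known to be profinite; its Sylow subgroups are shown to be finite in Section~\ref{padic}.

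\begin{lemma}\label{thick}
There is a connected 3-manifold $\widehat{Y}_V\supseteq Y_V$ and a local homeomorphism $j:\widehat{Y}_V\rightarrow M$ which extends $q_V$ and satisfies $j^{-1}(X)=Y_V$.
\end{lemma}

\begin{proof}
By paracompactness, $Y_V$ has a metric $d$ for which all closed balls of radius 3 are compact and are mapped injectively by $q_V$. For $y\in Y_V$, choose an open ball $B_y$ about $q_V(y)$ in $M$ whose radius is at most half the distance from $q_V(y)$ to any $q_V(y')$ with $1\leqslant d(y,y')\leqslant 3$. If $B_y$ meets $B_{y'}$, then $d(y,y')\notin[1,3]$. Therefore, identifying $B_y$ with $B_{y'}$ along all of $B_y\cap B_{y'}$ whenever $d(y,y')<1$ defines an equivalence relation on the disjoint union of the balls. The quotient is Hausdorff and has a local homeomorphism $j$ to $M$. Sending $y$ to the center of $B_y$ embeds $Y_V$ as an open subset of $j^{-1}(X)$. Now restrict to countably many charts which cover $Y_V$, remove the closed set $j^{-1}(X)\setminus Y_V$, and take the component containing $Y_V$.
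\end{proof}

We orient $\widehat{Y}_V$ by $j$, and we take $\widehat{Y}_G=M$. A section of a local homeomorphism over a compact set extends to a neighborhood, uniquely as a germ. So, near any compact set, the projections $Y_W\rightarrow Y_V$ and the homeomorphisms induced by $G$ extend to local homeomorphisms over $M$.

For a continuum $C\subseteq Y_V$ and $y\in C$, we have $\check{\pi}_1(C,y)=\varprojlim \pi_1(N,y)$, where $N$ ranges over the connected manifold neighborhoods of $C$ in $\widehat{Y}_V$. As usual, elements of this group can be pushed forward, and can be lifted through finite coverings. We call an element of finite order a {\em torsion loop carried by} $C$. Two nontrivial torsion loops in $Y_V$ are {\em associated} if their images lie in conjugate maximal finite subgroups of $\pi_1(\widehat{Y}_V)$. Any two torsion loops $s,t$ have a linking number $\lk(s,t)\in\mathbb{Q}/\mathbb{Z}$ in $\widehat{Y}_V$: if $ns=\partial z$, then $\lk(s,t)=(z\cdot t)/n$.

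We recall some facts. Every nontrivial finite subgroup of the fundamental group of a compact connected oriented 3-manifold is conjugate into the group of a closed prime summand with finite fundamental group \cite{Epstein}, \cite[Theorem~9.8]{Hempel}. By Perelman's theorem \cite{MT}, such a summand is $S^3/\Lambda$ with $\Lambda\leqslant SO(4)$ acting freely. We call these groups $\Lambda$ {\em spherical}. The linking form of $S^3/\Lambda$ is nondegenerate on the abelianization $\Lambda^{ab}$. From the list in \cite{Milnor}, one has:
\begin{itemize}
\item[(S1)] Subgroups of spherical groups are spherical. A spherical group is either cyclic of odd order or has exactly one involution.
\item[(S2)] Its Sylow subgroups are cyclic or generalized quaternion. In particular, any two subgroups of the same prime order are conjugate.
\item[(S3)] It has a cyclic subgroup of index at most 60.
\item[(S4)] The only nontrivial perfect spherical group is $I^\ast$.
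\end{itemize}

\begin{lemma}\label{summand}
Let $s$ and $t$ be nontrivial torsion loops, carried by $C,C'\subseteq Y_V$.
\begin{itemize}
\item[(1)] The loop $s$ lies in a unique maximal finite subgroup $\Lambda(s)$ of $\check{\pi}_1(C,y)$. This group is spherical and maps isomorphically onto a free factor of $\pi_1(N,y)$ for every connected manifold neighborhood $N$ of $C$. In particular, it does not change when $C$ is enlarged.
\item[(2)] The group $\Lambda(s)$ has faithful monodromy in some connected finite regular covering of $Y_V$.
\item[(3)] If $s$ and $t$ are associated, then $C\cap C'\neq\emptyset$. If they also have the same prime order, then $t$ is freely homotopic to a nontrivial power of $s$ in every neighborhood of $C\cup C'$.
\item[(4)] If $s$ and $t$ are not associated, then $\lk(s,t)=0$. On $\Lambda(s)^{ab}$, the linking number is nondegenerate.
\end{itemize}
\end{lemma}

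\begin{proof}
Let $N_0$ be any compact connected manifold neighborhood of $C$ so small that $s$ keeps its order in $\pi_1(N_0)$. Then $N_0$ contains a once-punctured spherical manifold $P$ with $s\in\pi_1(P)$, for a suitable path to the base point. Since $\partial P$ is a sphere, $\pi_1(P)$ is a free factor of $\pi_1(N)$ for every connected manifold $N\supseteq N_0$. So, it is the unique maximal finite subgroup of $\pi_1(N)$ containing $s$. This proves (1). The resulting retraction $\pi_1(\widehat{Y}_V)\rightarrow\Lambda(s)$ gives (2).

The groups of two disjoint punctured spherical manifolds in $\widehat{Y}_V$ are distinct factors of one free product decomposition. Hence they are not conjugate, and their elements have zero linking number. If $C\cap C'=\emptyset$, we can place $s$ and $t$ in two such disjoint manifolds. By the prime decomposition, we can also do so if $s$ and $t$ lie in nonconjugate maximal finite subgroups of some compact connected manifold neighborhood of $C\cup C'$. Together with (S2), this proves (3) and the first part of (4). Linking numbers on $\Lambda(s)$ can be computed in $P$, which proves the second part.
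\end{proof}

In view of (1), we do not distinguish between a torsion loop and its image in a larger continuum.

\section{Periodic subgroups and their linking numbers}\label{periodic}

We need a notion of torsion which can be recognized in the manifolds $\widehat{Y}_V$. A {\em periodic subgroup} is a compact subgroup $Q$ of $G$, together with a $Q$-invariant continuum $C\subseteq E$, a point $e\in C$ and, for every $V$, a homomorphism $t\mapsto t_V$ from $Q\cap V$ onto a finite subgroup of $\check{\pi}_1(C_V,e_V)$, such that:
\begin{itemize}
\item[(P1)] if $t\in W\subseteq V$, then $t_W$ projects to $t_V$;
\item[(P2)] if $W$ is normal and of finite index in $V$, then the lift of $t_V$ to $Y_W$ which starts at $e_W$ ends at $(te)_W$.
\end{itemize}
We abbreviate $\lk(s_V,t_V)$ to $\lk_V(s,t)$. A {\em carrier} of an element $t\in Q$ of finite order is a $t$-invariant continuum $C_0\subseteq E$, containing $e$, such that $(C_0)_V$ carries $t_V$ whenever $t\in V$.

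\begin{remark}\label{rem} \hspace{5pt}
\begin{itemize}
\item[(i)] The subgroups $W$ normalized by $Q$ form a basis at $1$. It suffices to specify the loops $t_{QW}$, subject to (P1) and (P2), for a cofinal set of such $W$. Indeed, given $V$, choose $W\subseteq V$, lift $t_{QW}$ through the finite covering $Y_{(Q\cap V)W}\rightarrow Y_{QW}$, and project to $Y_V$.
\item[(ii)] Let $R(V)$ be the intersection of the open subgroups of finite index in $V$. By (P2) and Lemma~\ref{summand}(2), the kernel of $t\mapsto t_V$ equals $Q\cap R(V)$, and it equals $Q\cap W$ for some normal $W$ of finite index in $V$. In particular, $Q$ is an inverse limit of spherical quotients. By (S1), every involution in $Q$ is central.
\item[(iii)] For $g\in G$, translation makes $gQg^{-1}$ periodic, with continuum $gC$ and base point $ge$. We write $g\cdot t$ for the element $gtg^{-1}$, equipped with the translated loops. If $g\in Q$, then $(g\cdot t)_V$ is freely homotopic to $(gtg^{-1})_V$ in every neighborhood of $C_V$. To see this, lift the relation $g_{QW}t_{QW}g_{QW}^{-1}=(gtg^{-1})_{QW}$ as in (i).
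\end{itemize}
\end{remark}

\begin{lemma}\label{start}
The image in $G$ of a finite subgroup $\Gamma$ of $\pi_1(X,x)$ is periodic, with $C$ a Peano continuum.
\end{lemma}

\begin{proof}
Choose a finite connected 2-complex $K$ with fundamental group $\Gamma$ and a map $K\rightarrow X$ inducing the inclusion. It lifts to an equivariant map from the compact universal cover $\widetilde{K}$ to $E$. Let $C$ be the image. If $\Gamma_V$ is the preimage of $V$ in $\Gamma$, then $\Gamma_V\backslash\widetilde{K}\rightarrow C_V$ induces a homomorphism $\Gamma_V\rightarrow\check{\pi}_1(C_V,e_V)$, and these homomorphisms satisfy (P1) and (P2). By Lemma~\ref{summand}(2), they vanish on the kernel of $\Gamma\rightarrow G$.
\end{proof}

\begin{lemma}\label{transfer}
Let $Q$ be periodic, $W\subseteq V$, $c\in Q\cap W$ and $a\in Q\cap V$. For $g\in V$, let $m(g)$ be the least $m\geqslant 1$ with $ga^mg^{-1}\in W$. Then
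\begin{equation}\label{sum}
\lk_V(c,a)=\sum_{g\in W\backslash V/\langle a\rangle}\lk_W\big(c,\,g\cdot a^{m(g)}\big).
\end{equation}
If $\gamma$ is any path in $E$ from $e$ to $ae$, then only the finitely many double cosets which meet $G(\gamma,C)$ contribute to this sum.
\end{lemma}

\begin{proof}
The numbers $m(g)$ exist, because $Q$ is compact. The lifts of the loop $\gamma_V$ to $Y_W$ fit together to a locally finite family of closed loops, one for each double coset. The loop belonging to $Wg\langle a\rangle$ is the image of a path from $ge$ to $ga^{m(g)}e$. It meets $C_W$ if and only if the double coset meets $G(\gamma,C)$.

Let $N$ be an open neighborhood of $C_W$ in $\widehat{Y}_W$ which is disjoint from all those closed lifts that miss $C_W$. We take $N$ so small that the projection $N\cap Y_W\rightarrow Y_V$ extends to a local homeomorphism $f:N\rightarrow\widehat{Y}_V$ over $M$. Choose a 2-chain $z$ in $N$ whose boundary is $n$ times a cycle representing $c_W$, for some $n\geqslant 1$.

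Intersection with $z$, divided by $n$, is a homomorphism $\pi_1(\widehat{Y}_W)\rightarrow\mathbb{Q}/\mathbb{Z}$ with finite image. It defines a finite abelian covering of $Y_W$ and hence a character $\chi_W:W\rightarrow\mathbb{Q}/\mathbb{Z}$. By (P2), we have $\chi_W(t)=\lk_W(c,t)$ for every element $t\in W$ of any periodic subgroup. In the same way, $f_\#z$ defines a character $\chi_V$ of $V$ with $\chi_V(a)=\lk_V(c,a)$.

Since $f^{-1}(Y_V)=N\cap Y_W$, the intersection number of $f_\#z$ with $\gamma_V$ equals, modulo $n$, the sum of the intersection numbers of $z$ with the closed lifts of $\gamma_V$. That is, $\chi_V(a)=\sum\chi_W(ga^{m(g)}g^{-1})$, which is (\ref{sum}). Lifts that miss $C_W$ also miss $z$.
\end{proof}

\section{The group $L(b)$}\label{group}

We now collect all translates of a loop which enter the same summand. We will use this construction twice, the second time for only part of the system of semicoverings.

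Fix $V$, a subgroup $H\leqslant V$, and a nonempty family $\W$ of open subgroups of $V$ which is closed under finite intersections and under conjugation by $H$. Let $Q$ be periodic, let $p$ be a prime, and let $b\in Q\cap H$ satisfy
\begin{equation}\label{order}
b\notin\textstyle\bigcap\W \qquad\mbox{and}\qquad b^p\in R(W)\ \mbox{ for all } W\in\W.
\end{equation}
Call $W\in\W$ {\em small} if it is normalized by $b$ and does not contain $b$. The small subgroups are cofinal in $\W$. For small $W$, put $B_W=\langle b\rangle W$. Then $b_{B_W}$ has order $p$. Let $L$ be the set of all $h\in H$ with the following property, for every small $W$:
\[hbh^{-1}\in B_W, \mbox{ and } (h\cdot b)_{B_W} \mbox{ is nontrivial and associated with } b_{B_W}.\]
Since $(h\cdot b^p)_W=1$, Lemma~\ref{summand}(3) shows that this property passes from $W$ to any larger small subgroup. So, it need only be checked on a cofinal set.

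\begin{lemma}\label{subgroup}
The set $L$ is a subgroup of $H$. It contains all elements of $Q\cap H$ which normalize $\langle b\rangle$. The small subgroups $W$ normalized by $L$ are cofinal in $\W$, and for these, $W$ and $B_W$ are normal and of finite index in $LW$.
\end{lemma}

\begin{proof}
The group $K=\bigcap\W$ is normalized by $H$. For $h\in L$, we have $hbh^{-1}\in\bigcap_WB_W=\langle b\rangle K$, so that $hbh^{-1}\in b^rK$ with $p\nmid r$. Hence, conjugation by $h$ permutes the small subgroups, and $hB_Wh^{-1}=B_{hWh^{-1}}$. If $h'\in L$, it follows by translation that $hh'\cdot b$ is associated with $h\cdot b$, and thus with $b$, in every $Y_{B_W}$. Likewise, $h^{-1}\cdot b$ is associated with $h^{-1}h\cdot b=b$. So, $L$ is a subgroup. The second assertion follows from Remark~\ref{rem}(iii).

By Lemma~\ref{summand}(3), we have $L\subseteq B_W\cdot G(C,C)$, which is a finite union of cosets of $W$. Therefore, $L\cap W$ has finite index in $L$, and the intersection of the $L$-conjugates of $W$ belongs to $\W$.
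\end{proof}

\begin{lemma}\label{equal}
Suppose that $b=a^{p^{k-1}}$ for some $a\in Q\cap H$ and $k\geqslant 1$, and that there is a path $\gamma$ from $e$ to $ae$ for which $D=V\cap G(\gamma,C)$ is contained in $H$. Then
\[\lk_V(c,a)=\lk_{LW}(c,a)\]
for all $c\in Q\cap L$ and all sufficiently small $W\in\W$ which are normalized by $L$.
\end{lemma}

\begin{proof}
Note that $a\in L$ and $1\in D$. The compact set $\{gbg^{-1}\mid g\in D\}$ misses $\bigcap\W$, so we may assume that it misses $W$. For $W'\subseteq W$ in $\W$, normalized by $L$, let $D(W')$ be the set of all $g\in D\setminus LW$ such that $gbg^{-1}\in LW'$ and $(g\cdot b)_{LW'}$ is associated with $b_{LW'}$. Both of these loops have order $p$, by (P2) and (\ref{order}). The sets $D(W')$ are compact, and they decrease with $W'$ by Lemma~\ref{summand}(3).

Suppose that the two linking numbers differ. Comparing (\ref{sum}) for $LW'\subseteq V$ with (\ref{sum}) for $LW'\subseteq LW$, we find a $g\in D\setminus LW$ with $\lk_{LW'}(c,g\cdot a^{m(g)})\neq 0$. Since $ga^{p^k}g^{-1}\in R(W')$, the number $m(g)$ must divide $p^{k-1}$. So, $g\cdot b$ is a power of $g\cdot a^{m(g)}$. By Lemma~\ref{summand}(4), $(g\cdot b)_{LW'}$ is associated with $c_{LW'}$, which lies in a common finite group with $b_{LW'}$. Hence $D(W')\neq\emptyset$.

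Consequently, there is a $g$ which belongs to every $D(W')$. Lift a free homotopy between $(g\cdot b)_{LW'}$ and a nontrivial power $b^r_{LW'}$ through the finite covering $Y_{B_{W'}}\rightarrow Y_{LW'}$, extended over a neighborhood of $(C\cup gC)_{LW'}$. The lifts of $b^r_{LW'}$ are the loops $(h\cdot b^r)_{B_{W'}}$ with $h\in L$. All of them are closed and associated with $b_{B_{W'}}$. Hence, the same is true for the lift of $(g\cdot b)_{LW'}$ at $ge$. Since the groups $W'$ are cofinal, $g\in L$. This contradicts $g\notin LW$.
\end{proof}

If $b\in Q$ has prime order $p$, we may take $V=H=G$ and let $\W$ consist of all open subgroups. We denote the resulting group $L$ by $L(b)$. It depends only on $\langle b\rangle$ and its loops, and not on $Q$.

\begin{proposition}\label{Lb}
Let $b$ be an element of prime order $p$ in a periodic subgroup $Q$, and let $C_0$ be a carrier of $b$.
\begin{itemize}
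\item[(1)] The group $L(b)$ normalizes $\langle b\rangle$ and is contained in $G(C_0,C_0)$.
\item[(2)] It is periodic, with continuum $L(b)C_0$. It contains the normalizer of $\langle b\rangle$ in $Q$, whose elements keep their loops.
\item[(3)] It has no continuous quotient of order $p$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $L=L(b)$. By the proof of Lemma~\ref{subgroup}, $L$ normalizes $\langle b\rangle$, and $L\subseteq B_W\cdot G(C_0,C_0)=W\cdot G(C_0,C_0)$ for all small $W$. This proves (1). Each of the conditions which define $L$ depends only on the coset $B_Wh$. So, $L$ is closed and hence compact, and $LC_0$ is a continuum.

Let $W$ range over the small subgroups normalized by $L$, and put $\Lambda_W=\Lambda(b_{LW})$. The projections make these finite groups into an inverse system, with compatible monodromy homomorphisms $\Lambda_W\rightarrow LW/W$. We claim that the latter are onto. Let $h\in L$ and let $N$ be a small connected manifold neighborhood of $(C_0)_{LW}$. A free homotopy between $h\cdot b$ and a power of $b$, near $(C_0\cup hC_0)_{B_W}$, projects into $N$. Its track is an element of $\pi_1(N)$ which normalizes $\langle b_{LW}\rangle$ and has monodromy in $hB_W$. A free factor contains the normalizer of each of its nontrivial subgroups. So, this element lies in $\Lambda_W$, and the claim follows.

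By compactness, $\varprojlim\Lambda_W\rightarrow\varprojlim LW/W=L$ is onto. It is also injective: by Lemma~\ref{summand}(2), a nontrivial coordinate in $\Lambda_W$ has nontrivial monodromy in some finite covering $Y_{W''}\rightarrow Y_{LW}$, so that the coordinate in $\Lambda_{W'}$ has nontrivial monodromy for $W'\subseteq W\cap W''$. The inverse of this isomorphism assigns loops $t_{LW}$ to every $t\in L$, satisfying (P1) and (P2). By Remark~\ref{rem}(i), $L$ is periodic. If $t\in Q$ normalizes $\langle b\rangle$, then its given loops form an element of $\varprojlim\Lambda_W$ which maps to $t$. This proves (2).

By (S2), the bonding maps are injective on Sylow $p$-subgroups, because they are injective on $\langle b\rangle$. So, the order of these Sylow subgroups is eventually constant. The image of $L$ in $\Lambda_W$ equals that of some $\Lambda_{W'}$. Hence, a Sylow $p$-subgroup $S$ of $L$ is finite and maps isomorphically onto a Sylow $p$-subgroup of $\Lambda_W$ for sufficiently small $W$. Every nontrivial $a\in S$ has a power $a^{p^{k-1}}$ which generates $\langle b\rangle$. Since $H_1(M)=0$, Lemma~\ref{equal} now gives
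\[\lk_{LW}(c,a)=\lk_G(c,a)=0\qquad\mbox{for all } a,c\in S\]
and all sufficiently small $W$. By Lemma~\ref{summand}(4), the order of $\Lambda_W^{ab}$ is then prime to $p$. Every finite continuous quotient of $L$ is a quotient of such a $\Lambda_W$, which proves (3).
\end{proof}

\section{The Sylow subgroups of $L(b)$}\label{padic}

So far, nothing prevents $L(b)$ from being the semidirect product of a cyclic group of odd order with the 2-adic integers, acting by inversion. To rule this out, we use the fact that infinite concatenations of loops can be lifted.

\begin{proposition}\label{sylow}
Let $b_0$ be an element of prime order in a periodic subgroup. If $b_0$ has a carrier $C_0$ which is a Peano continuum, then all Sylow subgroups of $L(b_0)$ are finite.
\end{proposition}

\begin{proof}
Put $Q=L(b_0)$ and $C=QC_0$. The cyclic subgroups of index at most 60 in the spherical quotients of $Q$ form an inverse system of nonempty finite sets, by (S3). So, $Q$ has an open subgroup $\overline{\langle d\rangle}$. Suppose that a Sylow $p$-subgroup of $Q$ is infinite. Then $\overline{\langle d\rangle}$ contains a closed subgroup $A$ isomorphic to the $p$-adic integers. We derive a contradiction in four steps.\vspace{5pt}

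{\bf Step 1:} We represent an open subgroup of $Q$ by small loops. Put $d_k=d^{k!}$, so that $d_k\rightarrow 1$. By Proposition~\ref{Lb}(1), there are $c_k\in C_0$ with $d_kc_k\in C_0$. After passing to a subsequence, $c_k$ and $d_kc_k$ converge to a common point. Moving the base point along a path in $C_0$, we may assume that this point is $e$.

Let $U_1\supseteq U_2\supseteq\cdots$ be a basis of path-connected open neighborhoods of $q(e)$ in $X$. Say that two points of $E$ are {\em joined over} $U_n$ if they are connected by a path in $q^{-1}(U_n)$. Put
\[G_n=\{g\in G\mid e \mbox{ and } ge \mbox{ are joined over } U_n\}.\]
These are subgroups. Every $V$ contains some $G_n$, since $q_V$ is a local homeomorphism.

We claim that $Q\cap G_n$ is open in $Q$. For large $k$, both $c_k$ and $d_kc_k$ are joined to $e$ over $U_n$, because $C_0$ is locally path-connected. Translating the first path by $d_k$ shows that $d_k\in G_n$. So, $d_k\in G_{n_k}$ for all large $k$, with $n_k\rightarrow\infty$. Every element of the open subgroup $\overline{\langle d_k\rangle}$ is a convergent product $d_k^{r_k}d_{k+1}^{r_{k+1}}\cdots$ of powers of the terms of our subsequence. For large $k$, the corresponding loops can be concatenated to a continuous loop in $U_n$. Lifting it to $E$ shows that $\overline{\langle d_k\rangle}\subseteq G_n$.\vspace{5pt}

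{\bf Step 2:} We localize the lifts which can contribute to (\ref{sum}). Put
\[D_n=\{g\in G\mid ge \mbox{ is joined over } U_n \mbox{ to a point of } C\}.\]
These sets decrease with $n$, and $QD_n=D_n$. By a {\em sheet} we mean a point over $q(e)$ in any $Y_V$, or equivalently, a coset $Vg$. The group $G$ acts on the sheets from the right, with $G_n$ acting by the monodromy of loops in $U_n$. For a finite set $S$ of sheets, the pointwise stabilizer $\Fix(S)$ is an open subgroup. We claim:
\begin{itemize}
\item[$(\dagger)$] If $\Omega$ is a $G_m$-invariant set of sheets, then there are $n\geqslant m$ and a finite set $S\subseteq\Omega$ such that every element of $D_n\cap\Fix(S)$ agrees on $\Omega$ with some element of $G_m$.
\end{itemize}

Consider the compact set $Z=G(\{e\},C)$. Each double coset $G_mhG_m$ meets $Z$ in a relatively open set. Indeed, let $h_i\rightarrow h$ be a net in $Z$ and write $h_ie=t_iv_i$ with $t_i\in Q$ and $v_i\in C_0$. Along a subnet, $t_i\rightarrow t$ and $v_i\rightarrow v$. Eventually, $t_it^{-1}\in G_m$ by Step~1, and $h_ie$ is joined over $U_m$ to $t_iv=t_it^{-1}he$. Then $h_i\in G_mhG_m$.

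Let $Z'$ be the union of those double cosets which contain an element fixing $\Omega$ pointwise. Every element of $Z'$ agrees on $\Omega$ with an element of $G_m$. Since $Z\setminus Z'$ is compact, there is a finite $S\subseteq\Omega$ with $Z\cap\Fix(S)\subseteq Z'$. Choose $m'\geqslant m$ with $G_{m'}\subseteq\Fix(S)$. Since $C_0$ is a Peano continuum, there is an $n\geqslant m'$ such that every point of $C_0$ over $U_n$ is joined over $U_{m'}$ to a point of $C_0$ over $q(e)$. Then $D_n\subseteq ZG_{m'}$, so that $D_n\cap\Fix(S)\subseteq Z'$. This proves $(\dagger)$.\vspace{5pt}

{\bf Step 3:} We compare the orders of loops in different semicoverings. Put
\[A_n=A\cap G_n\qquad\mbox{and}\qquad\tau(V)=A\cap R(V).\]
By Step~1 and Remark~\ref{rem}(ii), these are open subgroups of $A$. Moreover, $\tau(V)$ is monotone in $V$ and does not change when $V$ is replaced by an open subgroup of finite index. Call a triple $(V,\Omega,m)$ {\em admissible} if $\Omega$ is a finite union of $G_m$-orbits of sheets and, for some $n\geqslant m$:
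\begin{itemize}
\item[(a)] $V$ is normalized by $A_n$;
\item[(b)] $\tau(V)$ is a subgroup of $A_n$ of index at least $p^2$;
\item[(c)] every element of $V\cap D_n$ agrees on $\Omega$ with some element of $G_m$.
\end{itemize}
Call such a triple {\em stable} if $\tau(V\cap\Fix(S))=\tau(V)$ for all finite $S\subseteq\Omega$. We show that {\em an admissible triple is stable whenever the groups $\tau(V\cap\Fix(S))$ have a smallest member $\tau_\infty$.}

Let $a$ be a topological generator of $A_n$. The loop $a_{A_nV}$ has order $p^r=[A_n:\tau(V)]$ with $r\geqslant 2$. By Remark~\ref{rem}(ii), there is an open subgroup $V_1$ of finite index in $A_nV$, containing $a$, with a continuous homomorphism $V_1\rightarrow\mathbb{Z}/p^r$ which sends $a$ to a generator.

Let $a\in V_2\subseteq V_1$. Monodromy maps $\Lambda(a_{V_2})$ to $\mathbb{Z}/p^r$, sending $a_{V_2}$ to a generator. A generalized quaternion group has no cyclic quotient of order 4. So, by (S2), $a_{V_2}$ generates a Sylow $p$-subgroup. By Burnside's transfer theorem, a cyclic Sylow subgroup with nontrivial image in the abelianization injects into it. Hence, Lemma~\ref{summand}(4) shows that
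\begin{equation}\label{self}
\lk_{V_2}(a,a) \mbox{ has order } [A_n:\tau(V_2)].
\end{equation}

We apply Section~\ref{group}, with $V_1$ in the role of $V$. Let $H=\{h\in V_1\mid\Omega h=\Omega\}$, and let $\W$ consist of the open subgroups of finite index in the groups $V_1\cap\Fix(S)$, for finite $S\subseteq\Omega$. Then $\tau(W)\supseteq\tau_\infty$ for all $W\in\W$, with equality for all sufficiently small $W$, and $A\cap\bigcap\W=\tau_\infty$. So, if $p^k=[A_n:\tau_\infty]$, then $b=a^{p^{k-1}}$ satisfies (\ref{order}). Choose a path $\gamma$ from $e$ to $ae$ over $U_n$. Then
\[V_1\cap G(\gamma,C)\subseteq A_nV\cap D_n=A_n(V\cap D_n),\]
and by (c), all elements of the last set preserve $\Omega$. Therefore, Lemma~\ref{equal} gives $\lk_{V_1}(a,a)=\lk_{LW}(a,a)$ for some $W\in\W$ with $\tau(W)=\tau_\infty$. By (\ref{self}), we obtain $\tau(V)=\tau(V_1)=\tau(LW)=\tau(W)=\tau_\infty$, as claimed.\vspace{5pt}

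{\bf Step 4:} We show that every admissible triple is stable. Suppose that $(V,\Omega,m)$ is admissible, with index $n$, but not stable. By Step~3, $\Omega$ is infinite and the subgroups $\tau(V\cap\Fix(S))$ of $A$ become arbitrarily small. Apply $(\dagger)$ to $\Omega$ and $m+1$, obtaining $n'\geqslant\max\{n,m+1\}$ and $S_0$. Since $A_{n'}$ has finite orbits, we may enlarge $S_0$ within $\Omega$ so that it is $A_{n'}$-invariant and so that $V'=V\cap\Fix(S_0)$ satisfies (b) for $n'$. Choose a finite $S\subseteq\Omega$ with $\tau(V'\cap\Fix(S))\neq\tau(V')$. Then $(V',SG_{m+1},m+1)$ is again admissible and not stable.

Iteration produces infinite sets $\Omega_m\supseteq\Omega_{m+1}\supseteq\cdots$, where $\Omega_k$ is a finite union of $G_k$-orbits. By K\"onig's lemma, there is a nested sequence $O_m\supseteq O_{m+1}\supseteq\cdots$ in which $O_k$ is an infinite $G_k$-orbit. All of these lie in one fiber of one semicovering. Choose $y_k\in O_k$ with $y_{k+1}\neq y_k$, and loops $\lambda_k$ in $U_k$ which lift to paths from $y_k$ to $y_{k+1}$. The continuous loop $\lambda_m\cdot\lambda_{m+1}\cdots$ has a continuous lift starting at $y_m$. So, the sequence $y_k$ converges in a discrete fiber, which is impossible.

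Finally, apply $(\dagger)$ to $m=1$ and the set of all sheets. This yields $V$ and $n$ with $V\cap D_n\subseteq G_1$. After shrinking $V$, conditions (a) and (b) hold as well. Then $(V,yG_1,1)$ is admissible, and hence stable, for every sheet $y$. Thus, $\tau(V)$ fixes every sheet, so that $\tau(V)=\{1\}$. But $\tau(V)$ is open in the infinite compact group $A$.
\end{proof}

\section{The binary icosahedral subgroup of $G$}\label{icosahedral}

\begin{theorem}\label{main}
Let $X$ be a Peano continuum in an integral homology 3-sphere, and let $G$ be the quotient of $\pi_1(X,x)$ by the intersection of its open subgroups. Then the image in $G$ of every finite subgroup of $\pi_1(X,x)$ is either trivial or contained in a subgroup isomorphic to $I^\ast$.
\end{theorem}

\begin{proof}
Let $Q\neq\{1\}$ be such an image. By Lemma~\ref{start}, it is periodic, hence spherical, and its elements have Peano carriers.

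The last property is inherited as follows. Let $b$ have prime order and a Peano carrier $C_0$, and let $t\in L(b)$ have finite order. By Proposition~\ref{Lb}(1), the group $B=\langle b,t\rangle$ is finite and $BC_0$ is a Peano continuum. Whenever $B\subseteq V$ and $b_V\neq 1$, the loop $t_V$ lies in $\Lambda(b_V)$ and is therefore carried by $(C_0)_V$. By Remark~\ref{rem}(i), $BC_0$ is a carrier of $t$. So, Proposition~\ref{sylow} applies to all groups $L(\,\cdot\,)$ that occur below.

We first place $Q$ in a periodic subgroup which contains an involution $\iota$. If $Q$ has even order, there is nothing to do. Otherwise, $Q$ is cyclic, and $Q\subseteq L(b)$ for any $b\in Q$ of prime order $p$. Since $L(b)$ has no quotient of order $p$, a spherical quotient in which $b$ survives cannot be cyclic. By (S1), it has even order. By Proposition~\ref{sylow}, $L(b)$ contains an involution.

In either case, $\iota$ commutes with $Q$ by Remark~\ref{rem}(ii), so that $Q\subseteq L(\iota)$. By Proposition~\ref{Lb}(3), $L(\iota)$ has no continuous quotient of order 2. Suppose that it has one of odd prime order $p$. A Sylow $p$-subgroup $S$ of $L(\iota)$ maps onto this quotient. It is finite by Proposition~\ref{sylow}, and hence cyclic. Let $b'\in S$ have order $p$. By Proposition~\ref{Lb}(2), $L(b')$ contains $S$ and $\iota$, with the same loops. Since $\iota$ is central in $L(b')$, the same statement gives $L(b')\subseteq L(\iota)$. But then $L(b')$ has a continuous quotient of order $p$, contrary to Proposition~\ref{Lb}(3).

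Hence, all spherical quotients of $L(\iota)$ are perfect. By (S4), $L(\iota)\cong I^\ast$.
\end{proof}

We now drop all assumptions on $X$, other than that it lies in a homology 3-sphere. This includes every subset of $\mathbb{R}^3$.

\begin{corollary}\label{arbitrary}
Let $X$ be any subset of an integral homology 3-sphere and let $\Gamma$ be a finite subgroup of $\pi_1(X,x)$. Modulo the intersection of all open subgroups, $\Gamma$ lies in a homomorphic image of $I^\ast$. It acts on the fiber over $x$ of every semicovering of $X$ through a homomorphism $\Gamma\rightarrow I^\ast$. Every element of finite order prime to $30$ lies in all open subgroups of $\pi_1(X,x)$.
\end{corollary}

\begin{proof}
Let $K\rightarrow X$ be as in the proof of Lemma~\ref{start}, with image $X_0$. Then $X_0$ is a Peano continuum, and the inclusion of $\Gamma$ factors through $\pi_1(X_0,x)\rightarrow\pi_1(X,x)$. Under this homomorphism, preimages of open subgroups are open. Moreover, the stabilizers of points in a semicovering are open \cite{Brazas}. All assertions now follow from Theorem~\ref{main}, applied to $X_0$.
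\end{proof}

\begin{corollary}\label{corefree}
Let $X$ be any subset of an integral homology 3-sphere. Suppose that the open subgroups of $\pi_1(X,x)$ have trivial intersection, as is the case if one of them is core-free. Then every nontrivial finite subgroup of $\pi_1(X,x)$ is contained in a subgroup isomorphic to $I^\ast$. In particular, $\pi_1(X,x)$ is torsion-free if and only if it does not contain $I^\ast$.
\end{corollary}

\begin{proof}
By the preceding proof, every nontrivial finite subgroup embeds in $I^\ast$ and is contained in a subgroup which is a quotient of $I^\ast$. This quotient is $I^\ast$ or the alternating group of degree 5. The latter does not embed in $I^\ast$, by (S1).
\end{proof}

\begin{remark}
Taking $X=M=S^3/I^\ast$ shows that all subgroups of $I^\ast$ occur. The only property of $M$ used above, besides its orientation, is $H_1(M)=0$. Any argument which excludes $I^\ast$ in $\mathbb{R}^3$ must therefore distinguish $S^3$ from the Poincar\'e sphere.
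\end{remark}

\section{Subsets of $\mathbb{R}^3$: coverings versus semicoverings}

We close with the example announced in the introduction. It is not used in the proofs above.

Take a closed planar disk with boundary circle $T$ and base point $x\in T$. Let $\Sigma$ be obtained by removing four open disks whose closures meet each other, and $T$, only in $x$. Their boundary loops $u_1,u_2,u_3,u_4$ freely generate $\pi_1(\Sigma,x)$, and $[T]=u_1u_2u_3u_4$. Now lift each $u_i$ off the plane and let it travel around $T$ forever, with its base point on $T$ and its diameter tending to zero, so that it sweeps out a tube. We let $u_1$ and $u_3$ travel above the plane in one direction, and $u_2$ and $u_4$ below the plane in the other. After the first turn, we place the successive turns side by side, so that they meet each normal disk of $T$ in a Hawaiian Earring $\mathbb{H}$. Off $T$, the tubes are embedded and disjoint. Their union with $\Sigma$ is a Peano continuum $X\subseteq\mathbb{R}^3$.

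\begin{proposition}
Every covering of $X$ is trivial, but $X$ has a connected semicovering with infinitely many sheets.
\end{proposition}

\begin{proof}
After $n$ turns, $u_i$ has become a loop $u_{i,n}$ at $x$ which is homotopic to a conjugate of $u_i$ by $[T]^{\pm n}$. In a covering, $u_{i,n}$ acts trivially for large $n$, and hence so does $u_i$. The covering is therefore trivial over $\Sigma$ together with any finite number of turns. Since the remaining turns lie arbitrarily close to $T$, it is trivial over $X$.

To build a semicovering, send $u_1,u_2,u_3,u_4$ to the four factors in the identity
\[\begin{pmatrix}1&0\\-\frac12&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&-\frac12\\0&1\end{pmatrix}=\begin{pmatrix}2&0\\0&\frac12\end{pmatrix},\]
regarded as 2-adic matrices. For the appropriate choice of the two directions of travel, the images of the $u_{i,n}$ converge to $1$ in $SL_2(\mathbb{Q}_2)$. In its CW topology, $X$ deformation retracts onto $\Sigma$. In that topology, it therefore has a covering with fiber $SL_2(\mathbb{Z}_2)\backslash SL_2(\mathbb{Q}_2)$ and this monodromy.

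The CW topology differs from the metric topology only along $T$. Near a point of $T$, all but finitely many turns form a product $\mathbb{H}\times[0,1]$, whose circles act by a sequence converging to $1$ in the compact group $SL_2(\mathbb{Z}_2)$. Each component over this product has finitely many sheets, and almost all circles lift to loops in it. So, it carries a natural topology which makes it a covering of the metric product. Using these topologies, we obtain a map to the Peano continuum $X$ which is, locally over $X$, a disjoint union of coverings. Such a map is a semicovering. The component of the base point has infinitely many sheets, because no nonzero power of the diagonal matrix lies in $SL_2(\mathbb{Z}_2)$.
\end{proof}

\end{document}
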